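\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\QQ{\mathbb Q}\newcommand\ZZ{\mathbb Z}\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}\newcommand\LL{\mathbb L}\newcommand\VV{\mathbb V}
\newcommand\OO{\mathbb O}\newcommand\HH{\mathbb H}
\newcommand\cA{\mathcal A}\newcommand\cX{\mathcal X}
\newcommand\Sym{\operatorname{Sym}}\newcommand\tr{\operatorname{tr}}
\newcommand\tp[1]{{}^t\!#1}
\newcommand\step[1]{\par\medskip\noindent\textbf{\emph{Step #1.}}}

\begin{document}
\begin{center}
\LARGE\bf On polynomial point counts for\\ the moduli of abelian varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the number of principally polarized abelian varieties of dimension $g$ over $\FF_q$, weighted by automorphisms, is a polynomial in $q$ exactly when $g\le6$. More generally, we find all fibre powers of the universal abelian variety with polynomial point count.
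\end{abstract}

\section*{Introduction}

Let $\cA_g$ be the moduli stack of principally polarized abelian varieties of dimension $g\ge1$. Let $\cX_{g,s}$ be the $s$-fold fibre power of the universal abelian variety, so that $\cX_{g,0}=\cA_g$. Counting points gives a function of the prime power $q$,
\begin{equation}
F_{g,s}(q):=\#\cX_{g,s}(\FF_q)=\sum_{(A,\theta)}\frac{\#A(\FF_q)^s}{\#\operatorname{Aut}(A,\theta)},
\end{equation}
with one term for each isomorphism class over $\FF_q$. We ask for which pairs $(g,s)$ it is a polynomial.

For curves this question was answered recently. Canning, Larson, Payne and Willwacher \cite{CLPW} proved that $\#\mathcal M_g(\FF_q)$ is a polynomial exactly for $g\le8$, and Payne and Willwacher \cite{PW} completed the case of $\mathcal M_{g,n}$.

For abelian varieties, Shmakov \cite{Sh} computed $F_{g,s}$ for $g\le3$ and small $s$, including $(g,s)=(3,6)$, from known and then conjectural formulas for local systems. Ta\"ibi \cite{Ta} computed $F_{g,0}$ for $g\le7$. It is a polynomial for $g\le6$ and not for $g=7$, and he notes that in principle such formulas can be given up to $g=12$. Canning, Petersen and Ta\"ibi \cite[Theorem 1.10]{CPT} then proved that the cohomology of $\cX_{g,s}$ is of Tate type if and only if $s<s_g$, where
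\begin{equation}\label{table}
\begin{array}{c|ccccccc}
g&1&2&3&4&5&6&\ge7\\\hline
s_g&10&7&6&3&2&1&0
\end{array}
\end{equation}
So $F_{g,s}$ is a polynomial for $s<s_g$. The converse does not follow: $\cX_{g,s}$ is not proper, and non-Tate classes in different degrees may cancel. Excluding such cancellation is the main difficulty in \cite{PW}. To my knowledge it had not been done for $\cA_g$ with any $g\ge8$.

In this paper we prove the converse. For $s\ge s_g$, any polynomial agrees with $F_{g,s}$ only on a set of primes of density zero. The main point is that the boundary cannot cancel a holomorphic form on a smooth compactification. Such forms exist for all $s\ge s_g$ outside the three pairs $(8,0)$, $(3,6)$, $(3,7)$, which we treat separately in the last section.

Most of our forms are theta series of the lattice $E_8$. The use of theta series to construct forms on $\cA_g$ goes back to Freitag \cite{Fr} and was developed in \cite{We,St,SM}. As I recall, the $E_8$ forms of degree $4g-6$ on $\cA_g$ are already in Stillman's thesis \cite{St}, which I could not consult. The existence of $22$-forms for $4\le g\le7$ is part of \cite[Theorem 1.12]{CPT}, and the use of triality for theta series of $E_8$ is taken from Chenevier and Lannes \cite[\S5.4]{CL}. I claim no novelty for these forms, but give a complete construction.

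The results quoted from \cite{Ta,CPT,CT} rest on Arthur's endoscopic classification, which according to \cite{CPT} still awaits a weighted fundamental lemma. We use them only for the known range $s<s_g$ and for the three exceptional pairs. In particular, the result for $\cA_g$ with $g=7$ or $g\ge9$ does not depend on them.

\section{Criterion}

Fix a prime $\ell$. Let $K$ be the Grothendieck ring of continuous representations of $\operatorname{Gal}(\overline\QQ/\QQ)$ over $\overline\QQ_\ell$, and let $\LL\in K$ be the class of $\overline\QQ_\ell(-1)$. For a stack $X$ over $\QQ$ and an $\ell$-adic sheaf $\VV$ we write
\[
e_c(X,\VV)=\sum_i(-1)^i[H^i_c(X_{\overline\QQ},\VV)]\in K,
\]
and we omit $\VV$ if it is constant. With $s_g$ as in (\ref{table}), our result is the following.

\begin{theorem}\label{main}
The function $F_{g,s}$ is a polynomial if and only if $s<s_g$. If $s\ge s_g$ and $P\in\QQ[T]$, then the primes $p$ with $F_{g,s}(p)=P(p)$ have density zero. In particular, $\#\cA_g(\FF_q)$ is a polynomial in $q$ if and only if $g\le6$.
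\end{theorem}

We begin the proof with two reductions.

\step1 For $N\ge3$ let $Y_N$ be the scheme over $\ZZ[1/N]$ obtained from $\cX_{g,s}$ by adding a full level $N$ structure. Then $\cX_{g,s}=[Y_N/G]$ over $\ZZ[1/N]$, where $G=\mathrm{GSp}_{2g}(\ZZ/N)$. By \cite[VI.1]{FC}, $Y_N$ has a smooth projective toroidal compactification over $\ZZ[1/N]$ whose boundary is a relative normal crossings divisor.

Given a prime $p$, we can take $N$ prime to $p$. Hence $F_{g,s}(q)$ is the trace of Frobenius on $e_c(\cX_{g,s})$ for all $q$ prime to $\ell$. Moreover, every irreducible constituent of $H_c^\bullet(\cX_{g,s})$ occurs in the cohomology of a smooth proper variety with good reduction at $p$. So it is unramified at $p\ne\ell$ and crystalline at $p=\ell$.

For $s<s_g$ we have $e_c(\cX_{g,s})\in\ZZ[\LL]$ by \cite[Theorem 1.10]{CPT}. Using two values of $\ell$, we see that $F_{g,s}$ is a polynomial. In the other direction we have

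\begin{proposition}\label{density}
If $e_c(\cX_{g,s})\notin\ZZ[\LL]$ and $P\in\QQ[T]$, then the primes with $F_{g,s}(p)=P(p)$ have density zero.
\end{proposition}

\begin{proof}
Let $\Pi$ be the image of the Galois group acting on the semisimplification of $H_c^\bullet(\cX_{g,s})\oplus\overline\QQ_\ell(-1)$, and let $\mathcal G$ be its Zariski closure. A representation of $\mathcal G/\mathcal G^0$ gives a Galois representation with finite image which is unramified outside $\ell$ and crystalline at $\ell$. It is therefore unramified everywhere, and so trivial. Thus $\mathcal G$ is connected, and every nonempty open subset of $\Pi$ is Zariski dense in it.

The character of $e_c(\cX_{g,s})-P(\LL)$ is a regular function on $\mathcal G$. It is nonzero by linear independence of irreducible characters. Its zeros in $\Pi$ therefore form a closed analytic subset with empty interior, which has Haar measure zero. Chebotarev's theorem \cite[I.2.2]{Se} gives the claim.
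\end{proof}

\step2 Call a holomorphic form on the orbifold $\cX_{g,s}(\CC)$ \emph{regular} if its pull-back to $Y:=Y_3$ extends holomorphically to a smooth compactification. This does not depend on the compactification. The next statement is a form of the well-known birational invariance of the outer Hodge numbers.

\begin{proposition}\label{crit}
If $\cX_{g,s}$ has a nonzero regular form of degree $k>0$, then $e_c(\cX_{g,s})\notin\ZZ[\LL]$.
\end{proposition}

\begin{proof}
Let $E(Z;u,v)$ denote the Hodge--Deligne polynomial of the compactly supported cohomology of a complex variety $Z$. Suppose that $e_c(\cX_{g,s})=P(\LL)$. Then the variety $Y/G$ has $P(q)$ points over every finite field of large characteristic. By Katz's theorem \cite[Theorem 6.1.2]{Ka}, this implies $E(Y/G)=P(uv)$.

Choose a $G$-equivariant smooth projective compactification $\overline Y$ of $Y_\CC$ with boundary $D$, and put $d=\dim Y_\CC$. Then
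\[
E(Y/G)=E(\overline Y/G)-E(D/G).
\]
Since $\dim D<d$, the last polynomial has degree less than $d$ in $u$. So the coefficient of $u^dv^{d-k}$ in $E(Y/G)$ is
\[
(-1)^k\dim H^{d,d-k}(\overline Y)^G=(-1)^k\dim H^{k,0}(\overline Y)^G\neq0.
\]
This contradicts $E(Y/G)=P(uv)$.
\end{proof}

It remains to prove that $e_c(\cX_{g,s})\notin\ZZ[\LL]$ for all $s\ge s_g$. This follows from Proposition \ref{crit} and Theorem \ref{forms}, except for the three pairs covered by Propositions \ref{eight} and \ref{three}.

\section{Forms}

Let $\mathfrak H_g$ be the Siegel upper half space. The orbifold $\cX_{g,s}(\CC)$ is the quotient of $\mathfrak H_g\times M_{g,s}(\CC)$ by the group generated by the maps
\[
(\tau,z)\mapsto(\tau,z+\tau\mu+\nu),\qquad(\tau,z)\mapsto\big((A\tau+B)J^{-1},\tp J^{-1}z\big).
\]
Here $\mu,\nu\in M_{g,s}(\ZZ)$, $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\ZZ)$ and $J=C\tau+D$. Putting $J=1$ for the maps of the first kind, we see that all of them act on differentials by
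\begin{equation}\label{diff}
d\tau\mapsto\tp J^{-1}\,d\tau\,J^{-1},\qquad dz\mapsto\tp J^{-1}(dz+d\tau\cdot\beta),
\end{equation}
with a matrix $\beta$ depending on the point.

We also need the standard charts of a smooth toroidal compactification of $Y$ (see \cite[VI.1]{FC}). Up to the action of $\mathrm{Sp}_{2g}(\ZZ)$, each boundary divisor corresponds to a real translation vector
\[
v=(b,b\eta),\qquad b\neq0\text{ positive semidefinite},\quad\eta\in M_{g,s}(\mathbb R).
\]
Choose linear coordinates $w_1,\dots,w_d$ in the $(\tau,z)$-space with $\partial/\partial w_1=v$. Then $e^{2\pi iw_1},w_2,\dots,w_d$ are local coordinates at a general point of the divisor, and the first of them is its equation. By the extension theorems of Riemann and Hartogs, an invariant holomorphic form $\omega$ is therefore regular if the following holds for every such $v$:
\begin{itemize}
\item[$(*)$] At the points $(\tau,z)+itv$ with $t\to+\infty$, the coefficients of $\omega$ stay bounded and those of the contraction $\iota_v\omega$ tend to zero, locally uniformly in $(\tau,z)$.
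\end{itemize}

\begin{theorem}\label{forms}
Let $s\ge s_g$ and $(g,s)\ne(8,0),(3,6),(3,7)$. Then $\cX_{g,s}$ has a nonzero regular form of positive degree.
\end{theorem}

Holomorphic forms on smooth projective varieties pull back injectively under dominant rational maps. So the statement for $(g,s)$ implies the one for $(g,s+1)$.

If $f$ is a Siegel cusp form of weight $g+s+1$, then $f(\tau)\bigwedge_{i\le j} d\tau_{ij}\wedge\bigwedge_{i,j} dz_{ij}$ is invariant by (\ref{diff}) and satisfies $(*)$. This settles $(1,10)$, $(2,7)$ and $(3,8)$: take Ramanujan's $\Delta$, Igusa's $\chi_{10}$, and the cusp form of weight $12$ and degree $3$ (see \cite{Mi}).

From now on $g\ge4$, and we put
\[
m=g+s-3,\qquad k=4(g+s)-6.
\]
We construct a regular $k$-form in two cases. The case $m=4$ gives the pairs $(g,7-g)$ with $4\le g\le7$. The case $g\ge8$, $m\ge6$ gives $(8,1)$ and all $(g,0)$ with $g\ge9$. Together they prove the theorem.

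\step1 We start with linear algebra. The space of constant $1$-forms is
\[
E=\Sym^2\CC^g\oplus(\CC^g)^s,
\]
where a product $a\cdot a'$ stands for $\tp a\,d\tau\,a'$, and a vector $a$ in the $j$-th copy stands for the $j$-th entry of $\tp a\,dz$. Let $\rho$ be the natural representation of $\mathrm{GL}_g$ on $\bigwedge^kE$. For a subspace $U\subset\CC^g$ of dimension $4$, the subspace
\[
E_U=(U\cdot\CC^g)\oplus U^s\subset E
\]
has dimension $10+4(g-4)+4s=k$.

Let $U_0=\langle e_1,\dots,e_4\rangle$ and let $\Omega_0$ span $\bigwedge^kE_{U_0}$. A matrix $h$ preserving $U_0$, with diagonal blocks $h_1$ and $h_2$, multiplies $\Omega_0$ by
\[
\det(h_1)^{5+(g-4)+s}\det(h_2)^4=\det(h_1)^m\det(h)^4.
\]
So $\Omega_0$ is a highest weight vector of weight $(m,m,m,m,0,\dots,0)$ in $\rho\otimes\det^{-4}$. The vector $(e_1\wedge\dots\wedge e_4)^m$ generates an irreducible submodule $R\subset\Sym^m\bigwedge^4\CC^g$ with the same highest weight. Hence there is an equivariant injection $\Phi$ of $R$ into $\rho\otimes\det^{-4}$ sending this vector to $\Omega_0$.

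For a $g\times4$ matrix $a$ with columns $a_1,\dots,a_4$ we put
\[
\Omega(a)=\Phi\big((a_1\wedge\dots\wedge a_4)^m\big).
\]
This is a polynomial in $a$, and $\Omega(ha)=\det(h)^{-4}\rho(h)\Omega(a)$. If $a$ has rank $4$ and image $U$, then $\Omega(a)$ spans $\bigwedge^kE_U$. Otherwise $\Omega(a)=0$.

\step2 Let $\Lambda$ be the lattice $E_8$, and let $u_1,\dots,u_4$ be a basis of a totally isotropic subspace of $\Lambda_\CC$. For $x=(x_1,\dots,x_g)\in\Lambda_\CC^g$ consider the matrices $T(x)=((x_i,x_j))$ and $a(x)=((x_i,u_j))$. Our form is
\begin{equation}\label{theta}
\Theta=\sum_{x\in\Lambda^g}\Omega(a(x))\,e^{\pi i\tr(T(x)\tau)}.
\end{equation}

Recall the transformation law of theta series \cite{Fr}. Let $P$ be a pluriharmonic polynomial on $\Lambda_\CC^g$ with values in a representation $\rho_0$ of $\mathrm{GL}_g$, such that $P(hx)=\rho_0(h)P(x)$. Then its theta series is multiplied by $\det(J)^4\rho_0(J)$ when $\tau$ is replaced by $(A\tau+B)J^{-1}$. Since $(u_i,u_j)=0$, every polynomial in the entries of $a(x)$ is pluriharmonic. So
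\[
\Theta\big((A\tau+B)J^{-1}\big)=\rho(J)\Theta(\tau).
\]
The substitution (\ref{diff}) is $\rho(J^{-1})$ followed by the shear $dz\mapsto dz+d\tau\cdot\beta$. The shear preserves every $E_U$ and acts on it unipotently, so it fixes every $\Omega(a)$. Thus $\Theta$ is a holomorphic $k$-form on $\cX_{g,s}(\CC)$.

Next we check $(*)$. Translation by $itv$ multiplies the term of $x$ by $e^{-\pi t\tr(T(x)b)}\le1$. The series converges absolutely and locally uniformly, so it stays bounded and tends to the subseries with $\tr(T(x)b)=0$. For such $x$ we have $b\,a(x)=0$, because $b$ is semidefinite and $\Lambda$ is definite. Then the image $U$ of $a(x)$ lies in $\ker b$, and all $1$-forms in $E_U$ vanish on $v=(b,b\eta)$. Hence $\iota_v\Omega(a(x))=0$, and $\Theta$ is regular.

\step3 To choose the $u_j$ so that $\Theta\ne0$, we use triality (see \cite{CS} for the facts on octonions). Identify $\Lambda$ with Coxeter's maximal order in the octonions $\OO$, with norm $n(x)=(x,x)/2$. The $240$ roots are the units of the order. Let $W=\operatorname{Aut}(\Lambda)$ be the Weyl group and $W^+$ its rotation subgroup. We realize $\mathrm{Spin}(8)$ as the group of triples
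\[
\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\mathrm{SO}(\OO)^3\quad\text{with}\quad\gamma_1(xy)=\gamma_2(x)\gamma_3(y).
\]
It acts on $\Lambda_\CC$ through $\gamma_1$. Let $S$ be a second copy of $\OO_\CC$ with the action of $\gamma_2$; this is a half-spin representation.

The reflection in a root $r$ is $x\mapsto-r\bar xr$, so $W^+$ is generated by the maps $x\mapsto rxr$. By the Moufang identity $r(xy)r=(rx)(yr)$, such a map forms a triple with the left and right multiplications by $r$. These preserve $\Lambda$. So the triples generate a finite group $\Gamma$, which is mapped onto $W^+$ by $\gamma\mapsto\gamma_1$ and into $W$ by $\gamma\mapsto\gamma_2$.

The representation $\bigwedge^4\Lambda_\CC$ is the sum of the two irreducible eigenspaces $B_+,B_-$ of the Hodge star. Isometries of determinant $-1$ exchange them. We label them so that $\Sym^2S\cong\CC\oplus B_+$. Let
\[
\pi:\textstyle\bigwedge^4\Lambda_\CC\to\Sym^2S
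\]
be an equivariant map which is injective on $B_+$ and zero on $B_-$.

Let $Q\subset S$ be the cone $n=0$. For nonzero $y\in Q$, the square $y^2$ is a highest weight vector for some Borel subgroup. So $y^2=\pi(p(y))$ for a unique $p(y)\in B_+$, and $p(y)=u_1\wedge\dots\wedge u_4$ for a basis of a totally isotropic subspace. We use this basis in (\ref{theta}). Note that $\gamma_1p(y)=p(\gamma_2y)$.

\step4 Let $g\ge8$ and $m\ge6$. Take $x^0\in\Lambda^g$ consisting of a basis of $\Lambda$ followed by zeros. The solutions of $T(x)=T(x^0)$ are the tuples $w^{-1}x^0$ with $w\in W$. The columns of $a(w^{-1}x^0)$ are the images of the $wu_j$ under the injection $\Lambda_\CC\to\CC^g$, $u\mapsto((x_i^0,u))_i$. As $\Phi$ is injective, the Fourier coefficient of $\Theta$ at $T(x^0)$ is nonzero as soon as
\begin{equation}\label{sum}
\sum_{w\in W}(w\,p(y))^m\neq0\quad\text{in }\Sym^m\textstyle\bigwedge^4\Lambda_\CC.
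\end{equation}

Let $f$ be a $W$-invariant homogeneous polynomial of degree $2m$ on $S$. Apply $\Sym^m\pi$ to the sum, multiply into $\Sym^{2m}S$, and apply the linear form defined by $y^{2m}\mapsto f(y)$. The terms with $\det w=-1$ go to zero. Any other $w$ equals $\gamma_1$ for some $\gamma\in\Gamma$ and gives $f(\gamma_2y)=f(y)$. The result is $\#W^+\cdot f(y)$.

The ring of invariants of $W$ is a polynomial ring on $n$ and on generators of degrees $8,12,14,18,20,24,30$. Every even number $2m\ge12$ is a sum of numbers from $\{8,12,14,18\}$. Let $f$ be a corresponding product of generators. It is not divisible by $n$, since the quotient would be invariant. So $f(y)\ne0$ for some $y\in Q$, and (\ref{sum}) holds for this $y$.

\step5 Let $m=4$. Take for $T$ the Cartan matrix of $D_4$, extended by zeros. A solution of $T(x)=T$ is a basis $x_1,\dots,x_4$ of a sublattice $M\cong D_4$, followed by zeros. It contributes $\delta_M(y)^4\,\Omega_0$, where
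\[
\delta_M(y)=\det((x_i,u_j))_{i,j\le4}=(x_1\wedge\dots\wedge x_4,\,p(y)).
\]
Up to sign, this depends only on $M$ and $y$. The group $W$ acts transitively on these sublattices, and so does $W^+$, because the stabilizers contain reflections. Hence, for any fixed $M$, the Fourier coefficient at $T$ is a positive multiple of
\begin{equation}\label{D4}
\sum_{\gamma\in\Gamma}\delta_M(\gamma_2y)^4\,\Omega_0.
\end{equation}

We take for $M$ a copy of the Hurwitz order, spanning a quaternion subalgebra $\HH\subset\OO$. Write $n=n_1+n_2$ according to $\OO=\HH\oplus\HH^\perp$. The vector $x_1\wedge\dots\wedge x_4$ has a nonzero component in $B_+$. So $\delta_M$ is the restriction to $Q$ of a nonzero traceless quadratic form on $S$. This form is invariant under the subalgebra $\mathfrak k$ which acts on $\Lambda_\CC$ as $\mathfrak{so}(\HH)\oplus\mathfrak{so}(\HH^\perp)$.

The map $\sigma$ equal to $1$ on $\HH$ and to $-1$ on $\HH^\perp$ is an automorphism of $\OO$, and $\mathfrak k$ is the centralizer of $(\sigma,\sigma,\sigma)$. So $\mathfrak k$ also acts on $S$ as $\mathfrak{so}(\HH)\oplus\mathfrak{so}(\HH^\perp)$. It follows that $\delta_M$ is a nonzero multiple of $\delta=n_1-n_2$.

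The Laplacian of $n$ sends $\delta^4$, $\delta^2n^2$, $n^4$ to $48\delta^2n$, $72\delta^2n+8n^3$, $112n^3$ respectively. Hence
\[
H=21\delta^4-14\delta^2n^2+n^4
\]
is harmonic, and $H=21\delta^4$ on $Q$. Suppose that (\ref{D4}) vanishes for all $y\in Q$. Then $\sum_\gamma H\circ\gamma_2$ is harmonic and divisible by $n$, so it is zero. But $24$ roots lie in $\HH$, $24$ lie in $\HH^\perp$, and the other $192$ have $\delta=0$. Since every $\gamma_2$ permutes the roots,
\[
\sum_r\sum_{\gamma\in\Gamma}H(\gamma_2r)=\#\Gamma\cdot(48\cdot8+192)\neq0.
\]
This contradiction shows that $\Theta\ne0$ for some $y$, and Theorem \ref{forms} is proved.\qed

\section{Exceptions}

For $\lambda=(\lambda_1\ge\dots\ge\lambda_h\ge0)$ let $\VV_\lambda$ be the usual symplectic local system of weight $|\lambda|$ on $\cA_h$. It has no cohomology if $|\lambda|$ is odd. Put $d_h=h(h+1)/2$. Let $IH^i(h,\lambda)$ be the intersection cohomology of the Satake compactification with coefficients in $\VV_\lambda$; it is pure of weight $i+|\lambda|$.

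\begin{proposition}\label{eight}
We have $e_c(\cA_8)\notin\ZZ[\LL]$.
\end{proposition}

We find a non-Tate constituent of $IH^\bullet(8,0)$ whose weight is too large to be cancelled by the boundary. If an irreducible Galois representation has weight $w$, we call $w-d_h-|\lambda|$ its \emph{excess} with respect to $(h,\lambda)$.

\step1 Let $IC$ be the intersection complex, normalized to restrict to $\VV_\lambda$ in degree $0$. Let $\partial=\coprod_{h'<h}\cA_{h'}$ be the Satake boundary. There is an exact sequence
\begin{equation}\label{les}
\cdots\to H^i_c(\cA_h,\VV_\lambda)\to IH^i(h,\lambda)\to H^i(\partial,IC)\to\cdots
\end{equation}

\begin{lemma}\label{boundary}
Every constituent of $H^\bullet(\partial,IC)$ is a Tate twist of a constituent of some $H_c^\bullet(\cA_{h'},\VV_\mu)$ with $h'<h$ and $h'+\mu_1\le h+\lambda_1$. The excess of the former with respect to $(h,\lambda)$ is smaller than the excess of the latter with respect to $(h',\mu)$.
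\end{lemma}

\begin{proof}
By the theorems of Pink and Morel \cite{Pi,Mo} and Kostant's formula, $\mathcal H^i(IC)|_{\cA_{h'}}$ is a successive extension of sheaves $\VV_\mu(-r)$ such that the numbers $\mu_1+h',\dots,\mu_{h'}+1$ are among $\lambda_1+h,\dots,\lambda_h+1$. (For $h'=0$ read $\mu_1=0$.) This gives the first claim.

The support condition for $IC$ gives $i<d_h-d_{h'}$, and purity gives $|\mu|+2r\le|\lambda|+i$. So a constituent of $H_c^\bullet(\cA_{h'},\VV_\mu)$ of weight $w$ contributes one of excess
\[
w+2r-d_h-|\lambda|<w-d_{h'}-|\mu|.\qedhere
\]
\end{proof}

\step2 We recall Ta\"ibi's description of $IH^\bullet(h,\lambda)$ for even $|\lambda|$ (\cite[Theorems 4.7.2 and 7.1.3]{Ta}, see also \cite[\S2]{CPT}). Its semisimplification has one summand for each formal sum
\[
\psi=\pi_0[e_0]\oplus\dots\oplus\pi_r[e_r]
\]
of the following kind. The $\pi_i$ are self-dual algebraic cuspidal representations of $\mathrm{PGL}_{n_i}$ of level one, and $n_0e_0$ is odd. The numbers $w+(e_i-1)/2-j$, with $w$ in the infinitesimal character of $\pi_i$ and $0\le j<e_i$, are exactly
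\[
0,\ \pm(\lambda_1+h),\ \dots,\ \pm(\lambda_h+1).
\]
To $\pi_i[e_i]$ corresponds the orthogonal representation obtained by tensoring the Galois representation of $\pi_i$ with $[e_i]$. Here $[e]$ is the $e$-dimensional representation of $\mathrm{SL}_2$, with Frobenius weights $e-1,e-3,\dots,1-e$. The summand of $\psi$ is the tensor product of the spin representation for $i=0$ and of one of the two half-spin representations for each $i\ge1$, twisted so that its weights are centred at $d_h+|\lambda|$. We will not need to know which half-spin representations occur.

Now let $h+\lambda_1\le8$. Then the $\pi_i$ have motivic weight at most $16$. By \cite[Theorem F]{CL} they are among $1,\Delta_{11},\Delta_{15}$, the last two coming from the elliptic cusp forms of weights $12$ and $16$. We use the same letters for their Galois representations. So $\psi$ is the sum of some $[2t+1]$, which occupies the positive numbers $1,\dots,t$, and of blocks from the list
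\[
\begin{array}{c|cccc}
\text{block}&\Delta_{11}[2]&\Delta_{11}[4]&\Delta_{11}[6]&\Delta_{15}[2]\\\hline
\text{occupies}&5,6&4,\dots,7&3,\dots,8&7,8
\end{array}
\]
with no number occupied twice.

The largest weight in the spin representation of $[2t+1]$ is $t(t+1)/2$. For even $e$, the spin representation of $\mathrm{Spin}(2e)$ restricts to $\mathrm{SL}_2\times\mathrm{Sp}_e$ as
\begin{equation}\label{howe}
\bigoplus_{i=0}^{e/2}\Sym^{e/2-i}\CC^2\otimes\textstyle\bigwedge^i_0\CC^e,
\end{equation}
where $\bigwedge_0^i$ is the primitive part. The two half-spin representations consist of the terms with $i$ even and with $i$ odd.

For $j=2,3$ we say that a constituent has \emph{type $j$} if it is the twist of the irreducible representation $\Sym^j\Delta_{11}$ by a character. The tensor product $\Delta_{11}\otimes\Delta_{15}$ has Hodge--Tate weights $0,11,15,26$, so it has no constituent of either type. Hence these types come only from the following parameters. The last two columns give the largest excess, computed from (\ref{howe}).
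\[
\begin{array}{l|c|c|c}
\quad\psi&h&\text{type }2&\text{type }3\\\hline
{[2t+1]}\oplus\Delta_{11}[4],\ \ t\le3&t+4&t(t+1)/2&\text{none}\\
{[2t+1]}\oplus\Delta_{11}[6],\ \ t\le2&t+6&5+t(t+1)/2&t(t+1)/2
\end{array}
\]

\step3 For $h\le7$ and $h+\lambda_1\le8$, the table shows that in $IH^\bullet(h,\lambda)$ the excess is at most $6$ in type $2$ and at most $1$ in type $3$. By (\ref{les}), Lemma \ref{boundary} and induction on $h$, the same bounds hold for $H_c^\bullet(\cA_h,\VV_\lambda)$. By Lemma \ref{boundary} again, they hold for $H^\bullet(\partial,IC)$ when $(h,\lambda)=(8,0)$.

On the other hand, $[5]\oplus\Delta_{11}[6]$ is a parameter for $(8,0)$. One half-spin representation of $\Delta_{11}[6]$ contains $\Sym^2\Delta_{11}\otimes[6]$, and the other contains $\Sym^3\Delta_{11}$. So $IH^\bullet(8,0)$ has a constituent of type $2$ and excess $8$, or one of type $3$ and excess $3$. By purity it occurs in a single degree, and by the bounds above it does not occur in $H^\bullet(\partial,IC)$. By (\ref{les}), its coefficient in $e_c(\cA_8)$ is nonzero. This proves Proposition \ref{eight}.\qed

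\medskip
For the last two pairs we show that all non-Tate terms have the same sign. The case $s=6$ was computed in \cite{Sh}.

\begin{proposition}\label{three}
We have $e_c(\cX_{3,s})\notin\ZZ[\LL]$ for $s=6,7$.
\end{proposition}

\begin{proof}
Let $S(k_1,\dots,k_h)\in K$ be the sum of the spin Galois representations of the cuspidal eigenforms of weight $(k_1,\dots,k_h)$ for $\mathrm{Sp}_{2h}(\ZZ)$. By convention, $S(2)$, $S(3,3)$ and $S(4,4,4)$ are certain elements of $\ZZ[\LL]$. For local systems of even weight we have
\begin{align*}
e_c(\cA_2,\VV_{a,b})={}&-S(a+3,b+3)+\varepsilon(a,b),\\
e_c(\cA_3,\VV_{a,b,c})={}&S(a+4,b+4,c+4)\\
&-e_c(\cA_2,\VV_{a+1,b+1})-\varepsilon(a+1,b+1)S(c+2)\\
&+e_c(\cA_2,\VV_{a+1,c})+\varepsilon(a+1,c)S(b+3)\\
&-e_c(\cA_2,\VV_{b,c})-\varepsilon(b,c)S(a+4).
\end{align*}
Here $\varepsilon(a,b)$ is zero for odd $a+b$, and is otherwise an explicit $\ZZ[\LL]$-linear combination of $1$, $S(a-b+2)$, $S(b+2)$ and $S(a+3)$. The first formula is proved in \cite{Pe}. The second is \cite[Conjecture 7.1]{BFG}, proved in \cite[Theorem 3]{Ta}.

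Let $a\le7$ in the second formula. Then only cusp forms with $11\ge k_1\ge\dots\ge k_h>h$ and $h\le3$ are involved. By the tables of \cite{CT}, the only such eigenform is $\chi_{10}$. It is a Saito--Kurokawa lift, with $S(10,10)=S(18)+\LL^8+\LL^9$, and it enters only through $\VV_{7,7}$. The equality $(a+1,c)=(7,7)$ is impossible, and $(b,c)=(7,7)$ forces the odd weight $a+b+c=21$. So, for even weight and modulo $\ZZ[\LL]$,
\begin{equation}\label{g3}
e_c(\cA_3,\VV_{a,b,c})\equiv\begin{cases}S(18)&\text{if }a=b=6,\\0&\text{otherwise.}\end{cases}
\end{equation}

The Leray spectral sequence gives
\[
e_c(\cX_{3,s})=\sum_i(-1)^ie_c\Big(\cA_3,\textstyle\bigwedge^i(\VV_{1,0,0}^{\oplus s})\Big).
\]
The $i$-th exterior power is a sum of sheaves $\VV_\lambda(-r)$ with $\lambda_1\le s\le7$ and $|\lambda|+2r=i$, so only even $i$ contribute. By (\ref{g3}) we get $e_c(\cX_{3,s})\equiv P(\LL)S(18)$ for a polynomial $P$ with nonnegative coefficients. We have $P\neq0$, because $\VV_{6,6,0}$ occurs in $(\bigwedge^2\VV_{1,0,0})^{\otimes6}$. Since $S(18)$ is irreducible of dimension $2$, the proposition follows.
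\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
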